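\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^3}

\begin{document}

\title[Persistent elements of knot groups]{Persistent elements of knot groups:\\ Minimizers, free subgroups and density}
\author{Claude}
\date{Autonomous unpublished manuscript}

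\begin{abstract}
An element of a knot group is persistent if no nontrivial Dehn filling kills it. For hyperbolic knots with no finite or reducing surgery, Ito, Motegi and Teragaito proved that every subgroup of the knot group either dies in some filling or contains a persistent element. We determine exactly when this alternative holds: a nontrivial knot, hyperbolic or not, satisfies it if and only if it has no finite surgery. For an arbitrary hyperbolic knot it can fail only for peripheral subgroups of rank two. We also answer questions of the same authors. For a hyperbolic knot $K$:

(i) the knot group has a persistent free subgroup of rank two if and only if no nontrivial surgery on $K$ has virtually solvable fundamental group;

(ii) for every finite generating set, the persistent elements have positive density, and they have density one if and only if $K$ has no finite surgery.

In contrast, the persistent elements of a nontrivial knot never form a net.
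\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $K$ be a nontrivial knot in $S^3$ with exterior $E(K)$, group $G(K)$ and peripheral subgroup $P(K)=\gen{\mu,\lambda}$. Dehn filling along $r\in\Q$ gives an epimorphism
\[
p_r\colon G(K)\to Q_r:=\pi_1(K(r))=G(K)/\nc{r}.
\]
Following Ito, Motegi and Teragaito \cite{IMT1,IMT2}, for an element $g$ and a subgroup $H$ of $G(K)$ put
\[
\cS(g)=\{r\in\Q\mid p_r(g)=1\},\qquad \cS_\cap(H)=\bigcap_{h\in H}\cS(h).
\]
The element $g$ is \emph{persistent} if $\cS(g)=\emptyset$, and a subgroup is \emph{persistent} if all its nontrivial elements are. A \emph{minimizer} of $H$ is an element $h\in H$ with $\cS(h)=\cS_\cap(H)$. Property P \cite{KM} says that $\mu$ is persistent.

We call $r\in\Q$ a \emph{finite}, \emph{reducing} or \emph{torsion slope} if $Q_r$ is finite, $K(r)$ is reducible, or $Q_r$ has torsion, respectively. The set of torsion slopes is denoted by $\cT$. The following known facts are used throughout.

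\begin{itemize}
\item[(F1)] Each $Q_r$ is residually finite, and is a free product of finitely many groups which are finite or torsion-free. A torsion slope is finite or reducing. See \cite{AFW}.
\item[(F2)] There are at most two reducing slopes \cite{GL1,GL2}. Torus knots have finite slopes \cite{Mo}. Any other nontrivial knot has only finitely many, and a satellite knot with a finite slope is a cable of a torus knot \cite{BH,BZ}.
\item[(F3)] If $p_r(\mu)$ has finite order, then $r$ is a finite slope \cite[Proposition~3.1]{IMT1}.
\end{itemize}

\subsection{Motivation}

The main results of \cite{IMT2} (Theorems~1.6 and~1.7 there) concern a hyperbolic knot with $\cT=\emptyset$. They state that every subgroup has a minimizer, so that a subgroup which lies in no $\nc r$ contains a persistent element. The proof bounds stable commutator length from below in the hyperbolic fillings, and uses the finiteness of $\cS(g)$ for $g\neq1$. This finiteness fails for composite and cabled knots \cite{IMTp}.

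\begin{question}
For which knots, and for which subgroups, do these conclusions hold?
\end{question}

Stronger forms of abundance are left open in \cite[Questions~7.1--7.3]{IMT2}. It is asked there whether hyperbolic knot groups have persistent free subgroups of rank two, whether the persistent elements form a net, whether they have positive density or density one, and whether elements with large $\cS(g)$ are rare.

\subsection{Results}

Our main theorem replaces the hypotheses of \cite{IMT2} by a necessary and sufficient condition.

\begin{theorem}\label{main}
For a nontrivial knot $K$ the following are equivalent.
\begin{enumerate}
\item $K$ has no finite slope.
\item Every subgroup of $G(K)$ has a minimizer.
\item Every subgroup of $G(K)$ either lies in $\nc r$ for some $r\in\Q$ or contains a persistent element.
\end{enumerate}
\end{theorem}

For instance, (2) and (3) hold for all composite knots and all cables of knots other than torus knots. When there is a finite slope, the counterexample to (3) that we construct is a \emph{peripheral lattice}, by which we mean a subgroup conjugate to a finite index subgroup of $P(K)$. For most knots nothing else can go wrong.

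\begin{theorem}\label{nonperipheral}
Let $K$ be a nontrivial knot which is neither a torus knot nor a cable of a torus knot; for example, let $K$ be any hyperbolic knot. Then every subgroup $H$ of $G(K)$ other than a peripheral lattice has a minimizer. In particular, such an $H$ contains a persistent element unless it lies in some $\nc r$.
\end{theorem}

Next we pass from persistent elements to persistent subgroups.

\begin{theorem}[Persistent free subgroups]\label{free}
Let $K$ be a hyperbolic knot and $H$ a non-abelian subgroup of $G(K)$. Then $H$ has a free subgroup $F$ of rank two such that $p_r|_F$ is injective for every $r\in\Q$ for which $p_r(H)$ contains a non-abelian free group. In particular, $G(K)$ has a persistent free subgroup of rank two if and only if no $Q_r$ is virtually solvable.
\end{theorem}

\begin{example}
The answer to \cite[Question~7.1]{IMT2} is therefore positive for hyperbolic knots without exceptional surgeries. It is negative for the figure-eight knot, whose $0$--surgery is a torus bundle.
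\end{example}

Let $\mathcal P_K$ be the set of persistent elements. For a finite generating set $X$ of $G(K)$, with balls $B(n)$, the \emph{density} of $A\subset G(K)$ is $\delta_X(A)=\limsup_n \#(A\cap B(n))/\#B(n)$. The \emph{lower density} is the corresponding $\liminf$.

\begin{theorem}[Density]\label{density}
Let $K$ be a hyperbolic knot and $X$ any finite generating set of $G(K)$.
\begin{enumerate}
\item The union of the subgroups $\nc r$, over all $r\in\Q$ with $Q_r$ infinite, has density zero.
\item $\mathcal P_K$ has positive lower density. Its lower density is one if $K$ has no finite slope, and $\delta_X(\mathcal P_K)<1$ otherwise.
\item The set $\{g\mid \#\cS(g)\ge4\}$ has density zero.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{net}
Let $K$ be any nontrivial knot. Every finite subset of $G(K)$ has a left translate disjoint from $\mathcal P_K$. Hence $\mathcal P_K$ is not a net, that is, no bounded neighborhood of it covers $G(K)$.
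\end{theorem}

Theorem~\ref{net} answers \cite[Question~7.2(i)]{IMT2} for all knots. Theorem~\ref{density} answers \cite[Questions~7.2(ii),(iii) and~7.3]{IMT2} for hyperbolic knots.

\subsection{Methods and earlier work}

The plan of reaching a minimizer by repeatedly shrinking $\cS(g)$ is due to Ito, Motegi and Teragaito \cite{IMT1,IMT2}, and their version in \cite{IMT1} already allows a reducing slope on a hyperbolic knot. Our shrinking step is different: it uses primitive elements of a free group in place of stable commutator length. One-relator groups are used for another comparison of the sets $\cS(g)$ in \cite{IMTs}. We also need a description of the infinite sets $\cS(g)$, which refines the finiteness criterion of \cite{IMTp}. It rests on the filling theorem of Osin and Groves--Manning \cite{Os1,GM} and on Dahmani's combination theorem \cite{Da}.

A single subgroup of infinite index is known to have density zero in a hyperbolic group \cite{GMM}, and in many relatively hyperbolic groups for suitable generating sets \cite{GTT}. Theorem~\ref{density} requires infinitely many subgroups at once and arbitrary generating sets, which we handle by a second moment argument. Its geometric ingredients are versions of results of Floyd \cite{Fl} and Yang \cite{Ya}.

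\section{Minimizers for subgroups}\label{sec:min}

This section reduces the existence of a minimizer to a condition at the torsion slopes.

\begin{theorem}\label{criterion}
Let $K$ be a nontrivial knot other than a torus knot, and let $H\subset G(K)$ be a subgroup which is not a peripheral lattice. Then $H$ has a minimizer if and only if some $x\in H$ satisfies
\begin{equation}\label{local}
\cS(x)\cap\cT=\cS_\cap(H)\cap\cT.
\end{equation}
\end{theorem}

\subsection{Lines of slopes}\label{sec:lines}

For a nontrivial knot $J$, the \emph{outer piece} $Y_J$ is the piece of the torus decomposition of $E(J)$ containing $\partial E(J)$. It is hyperbolic, a torus knot exterior, a cable space or a composing space \cite[VI.3.4]{JS}. Put $V_J=\pi_1(Y_J)$, and let $P_1,\dots,P_k$ be the subgroups of $V_J$ carried by the boundary tori other than $\partial E(J)$. These tori separate. So $G(J)$ is the fundamental group of a star-shaped tree of groups, or \emph{star}, with center $V_J$ and edge groups $P_j$.

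If $Y_J$ is Seifert fibered, let $f_J\in P(J)$ be the regular fiber; it is central in $V_J$ and lies in each $P_j$. If $Y_J$ is hyperbolic, put $f_J=1$. The group $V_J/\gen{f_J}$ is a non-uniform lattice in $\mathrm{PSL}_2(\R)$ or $\mathrm{PSL}_2(\mathbb C)$, and is hyperbolic relative to the images of $P(J),P_1,\dots,P_k$.

Recall that the peripheral subgroups of a relatively hyperbolic group form an almost malnormal family. Hence a finite index subgroup of $P(J)$ lies in no $V_J$--conjugate of any $P_j$, and fixes just one vertex of the Bass--Serre tree. Its centralizer therefore lies in $V_J$, and then in $P(J)$ by almost malnormality. Thus
\begin{equation}\label{centralizer}
\text{the centralizer in $G(J)$ of a finite index subgroup of $P(J)$ is $P(J)$.}
\end{equation}

If $Y_K$ is Seifert fibered, we call the sets
\[
L_d=\{r\in\Q\mid\Delta(r,f_K)=d\}\qquad(d\ge1)
\]
\emph{lines}; here $\Delta$ is the geometric intersection number. Lines are infinite and pairwise disjoint. If $Y_K$ is hyperbolic, there are no lines.

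Given $x,y\in G(K)$, say that $r\in\Q$ is \emph{active} if $p_r(\gen{x,y})$ is infinite abelian and $p_r(x^ay^b)=1$ for some integers $(a,b)\ne(0,0)$. Two independent relations would make the image finite, so an active slope determines the point $(a:b)\in\R P^1$. Let $R(x,y)$ be the set of points so obtained. The next result is proved in Section~\ref{sec:seq}.

\begin{proposition}\label{structure}
Let $K$ be a nontrivial knot other than a torus knot.
\begin{enumerate}
\item For $g\ne1$, the set $\cS(g)$ is the union of a finite set and finitely many lines.
\item If $\gen{x,y}$ is not a peripheral lattice, then $R(x,y)$ has only finitely many accumulation points.
\end{enumerate}
\end{proposition}

\subsection{Shrinking by primitive elements}

\begin{lemma}\label{shrink}
Let $K$ be a nontrivial knot other than a torus knot, and suppose that $\gen{x,y}\subset G(K)$ is not a peripheral lattice. Then there are $w,w'$ with $\gen{w,w'}=\gen{x,y}$ and
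\[
\cS(w)\subset\cS(x)\cap(\cS(y)\cup\cT).
\]
\end{lemma}

\begin{proof}
By (F1) and (F2), $\cT$ is finite, and some integer $M\ge1$ is divisible by the order of every torsion element of every $Q_r$. The pairs $(a,b)=(1+jkM,\,kM)$ with $j,k\ge1$ are coprime, and the ratios $a/b$ accumulate at every positive integer. By Proposition~\ref{structure}(2) one of these pairs has $(a:b)\notin R(x,y)$.

Since $\mathrm{Aut}(F_2)\to\mathrm{GL}_2(\Z)$ is onto, the free group $F_2$ has a basis whose first element has exponent sums $(a,b)$. Substitute $x,y$ into this basis to get $w,w'$.

Suppose $p_r(w)=1$. Then $p_r(\gen{x,y})$ is cyclic, generated by $p_r(w')$, and so $p_r(x^ay^b)=p_r(w)=1$. This cyclic group is finite, because $(a:b)\notin R(x,y)$. As $(a,b)\equiv(1,0)\pmod M$, we get $p_r(x)=1$. Moreover $p_r(y)$ has finite order, so $r\in\cS(y)\cup\cT$.
\end{proof}

\subsection{Proof of Theorem~\ref{criterion}}

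A minimizer satisfies \eqref{local}. Conversely, assume that some element of $H$ satisfies \eqref{local}. Let $\mathcal X$ be the set of $x\in H$ which satisfy \eqref{local} and which, if $H$ is non-abelian, are not central in $H$.

\begin{claim}
$\mathcal X\neq\emptyset$.
\end{claim}

\begin{proof}
Let $x$ satisfy \eqref{local}. For each of the finitely many $r\in\cT-\cS_\cap(H)$, choose a finite quotient of $Q_r$ in which $x$ survives. Let $H_0$ be the finite index subgroup of $H$ that dies in all these quotients. Every element of $xH_0$ satisfies \eqref{local}. If all of them are central in $H$, then so is $H_0$. In that case $[H,H]$ is finite by Schur's theorem, and $H$ is abelian because $G(K)$ is torsion-free.
\end{proof}

By Proposition~\ref{structure}(1), the sets $\cS(g)$ satisfy the descending chain condition. Choose $x\in\mathcal X$ with $\cS(x)$ minimal, and suppose that there is a slope $r\in\cS(x)-\cS_\cap(H)$. By \eqref{local}, $r\notin\cT$.

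If $H$ is abelian, take any $y\in H-\nc r$. Then $\gen{x,y}$ is not a peripheral lattice, since otherwise $H$ would be one by \eqref{centralizer}. If $H$ is non-abelian, take $y\in H-\nc r$ with $[x,y]\ne1$. This is possible because no group is the union of two proper subgroups.

In both cases Lemma~\ref{shrink} gives $w,w'\in H$ with
\[
\cS_\cap(H)\subset\cS(w)\subset\cS(x)-\{r\}.
\]
So $w$ satisfies \eqref{local}. In the non-abelian case $[w,w']\neq1$, since $\gen{w,w'}=\gen{x,y}$. Hence $w\in\mathcal X$, contrary to the choice of $x$. Thus $x$ is a minimizer. \qed

\section{Subgroups containing persistent elements}

Condition \eqref{local} asks for an element of $H$ outside the proper subgroups $H\cap\nc r$, where $r\in\cT-\cS_\cap(H)$. It can therefore always be met when $\#\cT\le2$.

\subsection{Proof of Theorem~\ref{main}}

$(1)\Rightarrow(2)$. By (F1) and (F2), $K$ is not a torus knot and $\#\cT\le2$. So Theorem~\ref{criterion} covers every subgroup except the peripheral lattices. A peripheral lattice contains a conjugate of a nontrivial power of $\mu$. This element is persistent by (F3), hence a minimizer.

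\medskip\noindent
$(2)\Rightarrow(3)$. If $H$ lies in no $\nc r$, then $\cS_\cap(H)=\emptyset$, and a minimizer is persistent.

\medskip\noindent
$(3)\Rightarrow(1)$. Suppose that $s$ is a finite slope. Put $k=120\cdot\#Q_s$ and
\[
H=\gen{\mu^k,\ \mu\lambda^k}.
\]
Consider $h=(\mu^k)^a(\mu\lambda^k)^b$. If $b\ne0$, then $h$ dies in the filling of slope $(ak+b)/bk$. If $b=0$, then $p_s(h)=1$. So $H$ has no persistent element.

Assume $H\subset\nc r$ for some $r\in\Q$. Then $Q_r$ is finite by (F3), and it is perfect since $\mu\lambda^k$ generates $H_1(E(K))$. The only nontrivial finite perfect $3$--manifold group is the binary icosahedral group, of order $120$. Hence $p_r(\lambda^k)=1$, and so $p_r(\mu)=1$. This contradicts Property P. Thus (3) fails for $H$. \qed

\subsection{Proof of Theorem~\ref{nonperipheral}}

If $K$ is a satellite, it has no finite slope by (F2), and Theorem~\ref{main} applies. Let $K$ be hyperbolic. By Theorem~\ref{criterion} and Lemma~\ref{twoslopes} below, it remains to verify \eqref{local} for the $(-2,3,7)$--pretzel knot.

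The groups $Q_{17},Q_{18},Q_{19}$ have orders $120\cdot17$, $18$, $19$ (see \cite{NZ}). Choose $x\in H$ which survives in each of $Q_{17},Q_{18}$ in which $H$ survives. We are done unless $p_{19}(x)=1$ and $p_{19}(u)\ne1$ for some $u\in H$. In that case $xu^m$ with $m=120\cdot17\cdot18$ satisfies \eqref{local}, because $m$ is prime to $19$. \qed

\begin{lemma}\label{twoslopes}
A hyperbolic knot has at most two torsion slopes, unless, up to mirror image, it is the $(-2,3,7)$--pretzel knot and $\cT=\{17,18,19\}$.
\end{lemma}

\begin{proof}
If there is no finite slope, this is (F2). If there is no reducing slope, it is a theorem of Ni and Zhang \cite[Theorem~1.4]{NZ}.

Suppose that both kinds occur, and let $g$ be the genus. After mirroring, $K$ is an L-space knot and all finite slopes are at least $2g-1$ \cite{OS}. The only possible reducing slope of a hyperbolic L-space knot is $2g-1$ \cite[Theorem~1.3]{HLZ}. A finite slope of a hyperbolic knot has distance one from any reducing slope \cite[Theorem~1]{BGZ}, and is integral or half-integral \cite{BZ}. So it is $2g$ or $2g-\frac12$. By Li and Ni \cite{LN} (see also \cite[Table~4]{NZ}), for a half-integral finite slope $p/2$ of a hyperbolic knot the pair $(p,g)$ is one of
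\[
(17,2),\ (23,2),\ (43,7),\ (45,7),\ (51,8),\ (53,8),\ (77,13),\ (83,14),\ (103,19),\ (113,21).
\]
None has $p=4g-1$. Hence $\cT=\{2g-1,2g\}$.
\end{proof}

\section{Sequences of Dehn fillings}\label{sec:seq}

We now prove Proposition~\ref{structure}. We first deduce it from two lemmas on sequences of fillings, and then prove the lemmas.

\begin{definition}
Let $(a_i)$ be a sequence in a group $\Gamma$, and let $\varphi_i\colon\Gamma\to\Gamma/\nc{a_i}$ be the quotient maps. A subgroup $V\subset\Gamma$ is \emph{controlled} by $(a_i)$ if the following hold.
\begin{itemize}
\item[(C1)] For each $g\in V-\{1\}$, we have $\varphi_i(g)\ne1$ for all large $i$.
\item[(C2)] For each finitely generated abelian subgroup $B\subset V$, there is $\gamma\in\Gamma$ such that $B\cap\ker\varphi_i\subset\gamma\gen{a_i}\gamma^{-1}$ for all large $i$.
\end{itemize}
\end{definition}

The first lemma allows the peripheral subgroup to be enlarged before filling.

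\begin{lemma}\label{enlarged}
Let $J$ be a nontrivial knot and $A\supset P(J)$ a finitely generated free abelian group. Let $a_i\in A$ be primitive elements which tend to infinity in $(A/\gen{f_J})\otimes\R$, and such that $P(J)\to A/\gen{a_i}$ is onto. Then $\Gamma=G(J)*_{P(J)}A$ is controlled by $(a_i)$.
\end{lemma}

If $Y_K$ is Seifert fibered, write $f=f_K$ and choose a basis $c,f$ of $P(K)$. Each slope in $L_d$ is represented by $c^df^n$ for a unique integer $n$.

\begin{lemma}\label{line}
Suppose that $Y_K$ is a cable space or a composing space. Fix $d\ge1$, and put
\[
z=c^d,\qquad G_d=G(K)/\nc{[z,V_K]}.
\]
Then $Z=\gen{z,f}\subset G_d$ is free abelian of rank two, and $G_d$ is controlled by $(zf^{n_i})$ for any sequence of distinct integers $n_i$.
\end{lemma}

If $r\in L_d$ is represented by $zf^n$, then $p_r(z)=p_r(f)^{-n}$ commutes with $p_r(V_K)$. So $p_r$ factors through $G_d$, and $Q_r=G_d/\nc{zf^n}$.

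\subsection{Proof of Proposition~\ref{structure}}

Call a set of slopes \emph{small} if it lies in the union of a finite set and finitely many lines. A set which is not small contains a sequence of distinct slopes whose slope elements $a_i$ tend to infinity in $(P(K)/\gen{f_K})\otimes\R$. By Lemma~\ref{enlarged} with $A=P(K)$, this sequence controls $G(K)$.

\medskip\noindent
(1) By (C1), $\cS(g)$ is small. If $\cS(g)\cap L_d$ is infinite, then $g$ is trivial in $G_d$ by Lemma~\ref{line}, and so $L_d\subset\cS(g)$.

\medskip\noindent
(2) If $\gen{x,y}$ is cyclic, then $R(x,y)$ has at most one point. Assume that it is not cyclic. We first show that the set of active slopes is small.

If $[x,y]\ne1$, the active slopes lie in $\cS([x,y])$, and (1) applies. Otherwise $\gen{x,y}\cong\Z^2$. If the active slopes did not form a small set, (C2) would give $\gamma$ such that $\gamma^{-1}\gen{x,y}\gamma$ contains nontrivial powers of slope elements of two different slopes. By \eqref{centralizer}, $\gen{x,y}$ would be a peripheral lattice, which is excluded.

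It now suffices to consider a line $L_d$ with infinitely many active slopes $zf^{n_1},zf^{n_2},\dots$, and to show that the points they determine converge. By Lemma~\ref{line} and (C1), the image $B$ of $\gen{x,y}$ in $G_d$ is abelian. If $x^ay^b=1$ in $B$ for some $(a,b)\neq(0,0)$, then all the points equal $(a:b)$.

Otherwise $x,y$ is a basis of $B\cong\Z^2$. Take $\gamma$ as in (C2), and regard $(B\cap\gamma Z\gamma^{-1})\otimes\R$ as a subspace of both $B\otimes\R$ and $Z\otimes\R$. For large $i$, the $i$-th point is a direction in this subspace, and in $Z\otimes\R$ it is the direction of $zf^{n_i}$. These directions converge to that of $f$, since $|n_i|\to\infty$. \qed

\subsection{Trees of groups}

\begin{lemma}\label{tree}
Let $\Gamma$ be the fundamental group of a finite tree of groups with abelian edge groups, and let $a_i\in\Gamma$. Assume the following.
\begin{enumerate}
\item For large $i$, $\Gamma/\nc{a_i}$ is the fundamental group of the tree of groups formed by the $\varphi_i$--images of the vertex and edge groups.
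\item Every vertex group is controlled by $(a_i)$.
\item For each edge group $E$ in a vertex group $V$, either $E$ is its own centralizer in $V$, or $V\cap\ker\varphi_i\subset E$ for large $i$.
\end{enumerate}
Then $\Gamma$ is controlled by $(a_i)$.
\end{lemma}

\begin{proof}
If $v\in V-E$, then $\varphi_i(v)\notin\varphi_i(E)$ for large $i$. This is clear in the second case of (3). In the first case, apply (C1) to a nontrivial commutator $[v,e]$ with $e\in E$. Consequently the equivariant map between the Bass--Serre trees keeps any two given adjacent edges distinct when $i$ is large.

Suppose that $g\in\Gamma$ acts hyperbolically. Its axis has finitely many $\gen g$--orbits of pairs of adjacent edges. So for large $i$ the axis is mapped injectively, and $\varphi_i(g)$ is hyperbolic. Any other element is conjugate into a vertex group. This proves (C1).

Let $B$ be finitely generated and abelian. If it has no hyperbolic element, then it fixes a vertex, and (2) applies. Otherwise $B$ acts by translations on a line, and $B=B_0\times\gen b$, where $b$ is hyperbolic and $B_0$ fixes the line pointwise. For large $i$, $\varphi_i(b)$ is hyperbolic while $\varphi_i(B_0)$ fixes a vertex. Hence $B\cap\ker\varphi_i\subset B_0$, and (2) applies to $B_0$.
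\end{proof}

\subsection{Proof of Lemma~\ref{enlarged}}

We use three results on a finitely generated group $U$ which is hyperbolic relative to subgroups $U_0,\dots,U_k$.
\begin{itemize}
\item[(R1)] If $A'\supset U_0$ is finitely generated, then $U*_{U_0}A'$ is hyperbolic relative to $A',U_1,\dots,U_k$ \cite[Theorem~0.1]{Da}.
\item[(R2)] Given a finite set $S\subset U$, there is a finite set $S'\subset U-\{1\}$ with the following property. If $N\lhd U_0$ avoids $S'$, then $U\to U/\nc N$ is injective on each of $S,U_1,\dots,U_k$, and has kernel $N$ on $U_0$ \cite[Theorem~1.1]{Os1}.
\item[(R3)] If $b\in U$ has infinite order and is not conjugate into any $U_j$, then its centralizer lies in a virtually cyclic subgroup which can be added to the peripheral family \cite[Theorem~4.3, Corollary~1.7]{Os2}.
\end{itemize}

Write $f=f_J$ and $V=V_J*_{P(J)}A$. The element $f$ is central in $V$, and bars will denote images in $\bar V=V/\gen f$. By (R1), $\bar V$ is hyperbolic relative to $\bar A,\bar P_1,\dots,\bar P_k$. A nontrivial element of $\bar A$ lies in $\gen{\bar a_i}$ for only finitely many $i$. So (R2) applies to $N=\gen{\bar a_i}$ for large $i$. Let $V_i$ be the quotient of $V$ by the normal closure of $a_i$ in $V$.

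\begin{claim}\label{fiber}
$\gen f$ injects into $V_i$ for large $i$.
\end{claim}

\begin{proof}
We may assume that $Y_J$ is Seifert fibered. The group $P(J)$ maps onto the torsion-free group $A/\gen{a_i}$. Hence $V_i=V_J/\nc{P(J)\cap\gen{a_i}}$, and $P(J)\cap\gen{a_i}$ is trivial or generated by a slope element $s_i$. If it is trivial, there is nothing to prove.

For the other indices, $\Delta(s_i,f)\to\infty$. So for large $i$ the filled manifold $Y_J(s_i)$ is Seifert fibered with regular fiber $f$. Either it has a boundary torus, or $J$ is a $(p,q)$--torus knot and the base is the hyperbolic orbifold $S^2(|p|,|q|,\Delta(s_i,f))$. In both cases $V_i$ is infinite, and so the fiber has infinite order \cite[Lemma~3.2]{Sc}.
\end{proof}

By Claim~\ref{fiber} and (R2), any given nontrivial element of $V$ survives in $V_i$ for large $i$, and each $P_j$ injects into $V_i$ for large $i$. Now $\Gamma$ is a star with center $V$ and edge groups $P_j$. Therefore, for large $i$, $\Gamma/\nc{a_i}$ is the star with center $V_i$ and the same edge and leaf groups. In particular $V$ satisfies (C1), and the leaf groups inject. Each $P_j$ is its own centralizer in $V$, because $f\in P_j$ and $\bar P_j$ is infinite and almost malnormal. By Lemma~\ref{tree}, it remains to verify (C2) for $V$.

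Let $B\subset V$ be finitely generated and abelian. If $\bar B$ is infinite, it centralizes an element of infinite order. Then almost malnormality or (R3) shows that $\bar B$ is conjugate into a peripheral subgroup, possibly after adding one subgroup to the family. Whether $\bar B$ is finite or infinite, (R2) now gives $\gamma\in V$ with
\[
\bar B\cap\nc{\bar a_i}\subset\bar\gamma\gen{\bar a_i}\bar\gamma^{-1}\quad\text{for large $i$.}
\]
So an element of $B\cap\ker\varphi_i$ has the form $\gamma a_i^m\gamma^{-1}f^n$. Then $f^n$ dies in $V_i$, and $f^n=1$ by Claim~\ref{fiber}. \qed

\subsection{Proof of Lemma~\ref{line}}

The components of $E(K)$ outside $Y_K$ are exteriors of nontrivial knots $J_1,\dots,J_k$, with $P(J_j)=P_j$. By minimality of the torus decomposition, $f$ is not a fiber of $Y_{J_j}$. Thus
\begin{equation}\label{mismatch}
\text{$f$ has infinite order in $P_j/\gen{f_{J_j}}$.}
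\end{equation}
Put $a_i=zf^{n_i}$ and $\widehat V=V_K/\nc{[z,V_K]}$. Each boundary subgroup of a cable or composing space injects into its first homology, and $H_1(Y_K)$ is the abelianization of $\widehat V$. So $P(K)$ and all $P_j$ inject into $\widehat V$. Hence $G_d$ is the star with center $\widehat V$, edge groups $P_j$ and leaves $G(J_j)$, and $Z\cong\Z^2$ is central in $\widehat V$.

\medskip\noindent
\textbf{Case 1.} $Y_K$ is a cable space and $d=1$.

The group $V_K$ is generated by $c$, $f$ and the exceptional fiber. So $\widehat V$ is abelian, and equals $A=H_1(Y_K)\cong\Z^2$. Thus $G_1=G(J_1)*_{P_1}A$. Filling $Y_K$ along $a_i$ gives a solid torus, so $A/\gen{a_i}\cong\Z$ and $P_1$ maps onto it. By \eqref{mismatch}, the $a_i$ tend to infinity in $(A/\gen{f_{J_1}})\otimes\R$. Lemma~\ref{enlarged} applies.

\medskip\noindent
\textbf{Case 2.} $Y_K$ is a composing space, or $d\ge2$.

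The group $\widehat V/Z$ is the fundamental group of the base orbifold of $Y_K$ with one boundary circle capped by a disk with a cone point of order $d$. The capped orbifold has at least two boundary circles, or is a disk with two cone points of order at least two. So its boundary circles have infinite order, that is, $P_j\cap Z=\gen f$. Hence $A_j=P_jZ$ equals $P_j\times\gen z$.

Rewrite $G_d$ as the star with center $\widehat V$, edge groups $A_j$ and leaves $\Gamma_j=G(J_j)*_{P_j}A_j$. The element $a_i$ lies in every edge group and is central in $\widehat V$. So $G_d/\nc{a_i}$ is the star with center $\widehat V/\gen{a_i}$, edge groups $A_j/\gen{a_i}\cong P_j$ and leaves $\Gamma_j/\nc{a_i}\cong G(J_j)$; note that the edge maps are injective. This is condition (1) of Lemma~\ref{tree}.

The leaves $\Gamma_j$ are controlled, by Lemma~\ref{enlarged} and \eqref{mismatch}. The kernel on $\widehat V$ is $\gen{a_i}$, and these cyclic groups meet pairwise trivially, so $\widehat V$ is controlled. This is condition (2).

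At the center, condition (3) holds since $\gen{a_i}\subset A_j$. At a leaf, $z\in A_j-P_j$ fixes only one vertex of the Bass--Serre tree of the amalgam $\Gamma_j$, so its centralizer in $\Gamma_j$ is $A_j$. Lemma~\ref{tree} finishes the proof. \qed

\section{Persistent free subgroups}\label{sec:free}

In this section $K$ is hyperbolic, and $G=G(K)$ acts on $\HH$ by the holonomy.

\subsection{Long fillings}

Fix an embedded horoball neighborhood of the cusp, and let $\mathrm{len}(r)$ be the length of the slope $r$ on its boundary. Let $\Omega\subset\HH$ be the complement of the corresponding open horoballs, and fix $o$ in the interior of $\Omega$. The \emph{depth} of a point of $\HH$ is its distance from $\Omega$. The following is a standard use of the $2\pi$--theorem.

\begin{lemma}\label{twopi}\
\begin{enumerate}
\item Let $t>0$ and $\mathrm{len}(r)>2\pi e^t$. If $g\ne1$ and all points of the segment $[o,go]$ have depth less than $t$, then $p_r(g)\ne1$.
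\item Let $F\subset G$ be convex cocompact. For all but finitely many $r$, the map $p_r|_F$ is injective, and elements of $F$ with conjugate images in $Q_r$ are conjugate in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the torus at depth $t$ the slope has length $e^{-t}\mathrm{len}(r)>2\pi$. By the Gromov--Thurston $2\pi$--theorem \cite{BH}, $K(r)$ has a negatively curved metric which agrees with the hyperbolic metric at depth less than $t$. In a closed negatively curved manifold a nonconstant geodesic loop is essential, and each nontrivial free homotopy class contains a unique closed geodesic. The first fact gives (1). For (2), use both facts, noting that the segments $[o,go]$ and the axes of all $g\in F-\{1\}$ have uniformly bounded depth.
\end{proof}

\subsection{Proof of Theorem~\ref{free}}

Every non-abelian subgroup of $G$ is non-elementary, so it contains two non-commuting loxodromic elements. High powers of finitely many loxodromic elements of $G$ with distinct axes generate a Schottky group, and elements with the same axis lie in a common cyclic group. So for any finite set of loxodromic elements of $H$, some convex cocompact free subgroup of $H$ contains a nontrivial power of each.

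Let $\mathcal R$ be the set of $r$ such that $p_r(H)$ contains a non-abelian free group. Take a Schottky subgroup $\gen{a,b}\subset H$ of rank two. By Lemma~\ref{twopi}, the set $\mathcal E$ of $r\in\mathcal R$ for which $p_r$ is not injective on $\gen{a,b}$ is finite. For $r\in\mathcal E$, lift a free subgroup of rank two from $p_r(H)$ to $H$, and choose non-commuting loxodromic elements $a_r,b_r$ in the lift.

Let $F_0\subset H$ be a convex cocompact free group containing nontrivial powers of $a$, $b$ and of all $a_r,b_r$. In a free group, nontrivial powers of non-commuting elements do not commute. Hence $p_r(F_0)$ contains a non-abelian free group for every $r\in\mathcal R$. By Lemma~\ref{twopi}, $p_r$ is injective on $F_0$ for all but finitely many $r\in\mathcal R$. If there are no exceptions, let $F$ be any rank two subgroup of $F_0$. Otherwise apply Lemma~\ref{simultaneous} below to $F_0$ and the exceptional maps $p_r$.

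The last assertion follows because a closed $3$--manifold group contains a non-abelian free group exactly when it is not virtually solvable \cite{AFW}. \qed

\begin{lemma}\label{simultaneous}
Let $\psi_1,\dots,\psi_k$ be homomorphisms from a group $\Gamma$, each of whose images contains a non-abelian free group. Then $\Gamma$ has a free subgroup of rank two on which every $\psi_i$ is injective.
\end{lemma}

\begin{proof}
For $k=1$, lift a free basis. We proceed by induction on $k$.

Call a free subgroup of rank two \emph{pure} if each $\psi_i$ is injective or trivial on it. A nontrivial normal subgroup of a non-abelian free group is non-abelian. By passing successively to kernels, we see that every non-abelian free subgroup of $\Gamma$ contains a pure one.

By induction there is a pure subgroup $\gen{u,v}$ on which $\psi_1,\dots,\psi_{k-1}$ are injective, and we may assume that $\psi_k$ is trivial on it. There is also a pure subgroup $F'$ on which $\psi_k$ is injective. Let $c_1,\dots,c_4$ be a basis of a rank four subgroup of $F'$, and put
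\[
\Lambda=\gen{uc_1,\ vc_2,\ c_3,\ c_4}.
\]
The map $\psi_k$ sends these generators to a basis of a free group, so it is injective on $\Lambda$. For $i<k$, the group $\psi_i(\Lambda)$ contains $\psi_i(\gen{c_3,c_4})\cong F_2$ if $\psi_i$ is injective on $F'$, and contains $\psi_i(\gen{u,v})\cong F_2$ if $\psi_i$ is trivial on $F'$. Apply the inductive hypothesis to $\Lambda$.
\end{proof}

\section{Density of persistent elements}

Until Subsection~\ref{sec:net} we keep the notation of Section~\ref{sec:free} and fix a finite generating set $X$. Write $|g|$ for the word length, $\Sigma(n)$ for the sphere of radius $n$, and $\|g\|=d(o,go)$. Constants, including those implied by $O(\cdot)$, do not depend on the slope $r$.

\subsection{Word geodesics}

The first lemma goes back to Floyd \cite{Fl}.

\begin{lemma}\label{floyd}
For each $R$ there is $R'$ with the following property. If $[o,go]$ passes within $R$ of $uo$, then every word geodesic from $1$ to $g$ passes within $R'$ of $u$. In particular $|u|+|u^{-1}g|\le|g|+2R'$.
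\end{lemma}

\begin{proof}
A chord of length $t$ in a horoball can be replaced by a horospherical path of length $2\sinh(t/2)$. This function is superadditive and at least $t$. So $o$ and $go$ are joined in $\Omega$ by a path of length at most $2\sinh(\|g\|/2)$. Since $G$ acts cocompactly on $\Omega$, we get $|g|=O(e^{\|g\|/2})$ for all $g\in G$.

Translate the given word geodesic by $u^{-1}$, and index its vertices $g_j$ so that $L=|g_0|$ is minimal. We may assume $L\geq1$. Then $|g_j|\ge\max(L,|j|/2)$. The points $g_jo$ and $g_{j+1}o$ are a bounded distance apart, so they subtend at $o$ an angle $O(e^{-\|g_j\|})=O(|g_j|^{-2})$. Summing over $j$, the endpoints $u^{-1}o$ and $u^{-1}go$ subtend an angle $O(1/L)$. Their distances from $o$ are at least $2\log L-O(1)$. Hence the distance from $o$ to the segment joining them tends to infinity with $L$. This bounds $L$ in terms of $R$.
\end{proof}

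For a constant $D$, say that $u$ is an \emph{occurrence} of $w$ in $h$ if $u$ and $uw$ lie within $D$ of every word geodesic from $1$ to $h$, and
\begin{equation}\label{occ}
|u|+|w|+|(uw)^{-1}h|\le|h|+D.
\end{equation}
The next lemma is a variant of the extension lemma and the growth estimate of \cite{Ya}.

\begin{lemma}\label{insert}\
\begin{enumerate}
\item There are $D\geq1$ and a finite set $\Phi\subset G$ with the following property. For all $x,y,w\in G$ with $|w|\ge D$, there is $f\in\Phi$ such that $xf$ is an occurrence of $w$ in $xfwf^{-1}y$.
\item There is $\omega>0$ such that $e^{-\omega n}\#\Sigma(n)$ and $e^{-\omega n}\#B(n)$ lie between positive constants.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2,\eta_1,\eta_2$ be points of the closed ball $\HH\cup\partial\HH$. All $G$--orbits in this ball are infinite, and $G$ is not the union of two cosets of subgroups of infinite index. So some $f\in G$ has $f^{-1}\xi_j\ne\eta_j$ for $j=1,2$. The Gromov product $(\cdot\,|\,\cdot)_o$ is bounded near any pair of distinct points. By compactness, there are a finite set $\Phi$ and a constant $R_0$ such that, for any four points of $\HH$, some $f\in\Phi$ satisfies
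\begin{equation}\label{gromov}
(f^{-1}\xi_j\,|\,\eta_j)_o\le R_0\qquad(j=1,2).
\end{equation}

(1) Apply this to $(\xi_1,\eta_1)=(x^{-1}o,wo)$ and $(\xi_2,\eta_2)=(yo,w^{-1}o)$. With $u=xf$ and $h=uwf^{-1}y$, we obtain
\[
(o\,|\,uwo)_{uo}\le R_0,\qquad (uo\,|\,ho)_{uwo}\le R_0.
\]
Let $\delta$ be a hyperbolicity constant of $\HH$, and suppose that $\|w\|>2R_0+\delta$, which holds once $|w|$ is large. Then $(uwo\,|\,ho)_{uo}\geq\|w\|-R_0>R_0+\delta$, and the four point inequality gives $(o\,|\,ho)_{uo}\le R_0+\delta$. Symmetrically, $(o\,|\,ho)_{uwo}\le R_0+\delta$. So $uo$ and $uwo$ are uniformly close to $[o,ho]$, and $uo$ is uniformly close to $[o,uwo]$. Three applications of Lemma~\ref{floyd} give (1).

(2) For $x\in\Sigma(n)$ and $y\in B(m)$, use \eqref{gromov} to choose $f\in\Phi$ with $xfo$ uniformly close to $[o,xfyo]$. By Lemma~\ref{floyd}, $x$ is uniformly close to any word geodesic from $1$ to $xfy$. Since $|x|=n$, the map $(x,y)\mapsto xfy$ has fibers of bounded size. Thus $\#\Sigma(n)\,\#B(m)=O(\#B(n+m))$. As $G$ is non-amenable, it has exponential growth and $\#B(n)=O(\#\Sigma(n))$. So $\#B(n)$ is submultiplicative, and supermultiplicative up to a constant. Fekete's lemma gives (2).
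\end{proof}

\subsection{The size of one kernel}

Put $\alpha_r(n)=e^{-\omega n}\,\#(\nc r\cap\Sigma(n))$. Let $m_r(\ell)$ be the number of conjugacy classes of $Q_r$ which meet $p_r(\Sigma(\ell))$.

\begin{proposition}\label{moment}
If $\ell\ge D$ and $n\ge\ell e^{\omega\ell}$, then $\alpha_r(n)=O(m_r(\ell)^{-1/2})$, uniformly in $r,\ell,n$.
\end{proposition}

\begin{proof}
Fix $w\in\Sigma(\ell)$, and let $\nu(h)$ be the number of occurrences of $w$ in $h$. For each $g\in\nc r\cap\Sigma(n)$ and $0\le k\le n$, choose a factorization $g=xy$ with $|x|=k$ and $|y|=n-k$. Lemma~\ref{insert} gives an occurrence $u=xf$ of $w$ in
\[
h=xfwf^{-1}y=(uwu^{-1})g.
\]
Let $\mathcal Y_w$ be the set of all $h$ so obtained. It lies in a ball $B(n')$ with $n'=n+\ell+O(1)$, and $p_r$ maps it into the conjugacy class of $p_r(w)$. The pair $(h,u)$ determines $g$, and leaves at most $\#\Phi$ choices of $k$. Hence
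\begin{equation}\label{first}
\sum_{h\in\mathcal Y_w}\nu(h)\ge \frac{n\,\alpha_r(n)\,e^{\omega n}}{\#\Phi}.
\end{equation}

\begin{claim}\label{second}
$\sum_{h\in B(n')}\nu(h)^2=O(n^2e^{\omega(n-\ell)})$.
\end{claim}

\begin{proof}
We count triples $(h,u,u')$, where $h\in B(n')$ and $u,u'$ are occurrences of $w$ in $h$ with $|u|\le|u'|$.

First suppose $|u'|\le|u|+\ell$. By \eqref{occ}, $h=uwy'$ with $|u|+|y'|\le n+O(1)$, so there are $O(ne^{\omega n})$ pairs $(h,u)$. For each pair there are $O(\ell)$ choices of $u'$, since $u'$ lies within $D$ of a fixed word geodesic from $1$ to $h$. The total is $O(\ell ne^{\omega n})$, which suffices because $\ell\le ne^{-\omega\ell}$.

Next suppose $|u'|>|u|+\ell$. Write $u'=uwv$ and $h=uwvwy''$. Both $uw$ and $u'$ lie within $D$ of one word geodesic issuing from $1$, and $|u'|>|uw|$. So $|v|\le|u'|-|uw|+4D$. Applying \eqref{occ} to $u$ and to $u'$ gives
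\[
|uw|\ge|u|+\ell-D,\qquad |y''|\le|h|+D-|u'|-\ell.
\]
Therefore $|u|+|v|+|y''|\le|h|-2\ell+6D\le n-\ell+O(1)$. There are $O(n^2e^{\omega(n-\ell)})$ such triples $(u,v,y'')$.
\end{proof}

By \eqref{first}, Claim~\ref{second} and the Cauchy--Schwarz inequality, $\#\mathcal Y_w\ge c\,\alpha_r(n)^2e^{\omega(n+\ell)}$ for a constant $c>0$. Elements $w$ with non-conjugate images in $Q_r$ give disjoint sets $\mathcal Y_w\subset B(n')$. Since $\#B(n')=O(e^{\omega(n+\ell)})$, we conclude that $m_r(\ell)\,\alpha_r(n)^2=O(1)$.
\end{proof}

\begin{lemma}\label{decay}\
\begin{enumerate}
\item If $Q_r$ is infinite, then $\alpha_r(n)\to0$ as $n\to\infty$.
\item There are a finite set $\mathcal E\subset\Q$ and $\varepsilon>0$ such that $\alpha_r(n)=O(n^{-\varepsilon})$ uniformly for $r\notin\mathcal E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Being infinite and residually finite, $Q_r$ has infinitely many normal subgroups, hence infinitely many conjugacy classes. Take $g_1,\dots,g_m\in G$ with pairwise non-conjugate images, and let $\gamma$ be a slope element of slope $r$. As $t\to\infty$, the length $|g_j\gamma^t|$ tends to infinity in steps of size at most $|\gamma|$. So for large $\ell$, each coset $g_j\nc r$ contains an element whose length is in $[\ell,\ell+|\gamma|]$. Hence $m_r(\ell')\ge m/(|\gamma|+1)$ for some $\ell'\ge D$. Since $m$ is arbitrary, Proposition~\ref{moment} gives (1).

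(2) Let $F=\gen{a,b}\subset G$ be a Schottky group of rank two, and let $\mathcal E$ be the set of exceptions in Lemma~\ref{twopi}(2). Consider the $2^t$ positive words of length $t$ in $a,b$. They are cyclically reduced and $F$ is quasi-isometrically embedded in $\HH$, so their axes pass within a uniform distance $R$ of $o$.

If $g$ and $\gamma^{-1}g\gamma$ are two such words, then $\gamma o$ is within $R$ of the axis of $g$. There are $O(t)$ such $\gamma$ modulo $\gen g$. So each conjugacy class of $G$ contains $O(t)$ of these words. Their $X$--lengths are $O(t)$. Hence there are a constant $c>0$ and a length $\ell=O(t)$ with
\[
m_r(\ell)\ge c\,2^t/t^2\qquad\text{for all $r\notin\mathcal E$.}
\]
For large $t$ this forces $\ell\ge D$. Take $t=\lfloor\varepsilon'\log n\rfloor$, with $\varepsilon'>0$ so small that $\ell e^{\omega\ell}\le n$ for large $n$, and apply Proposition~\ref{moment}.
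\end{proof}

\subsection{Proof of Theorem~\ref{density}}

We begin by discarding the long slopes.

\begin{claim}\label{long}
There is $c>0$ such that, for large $L$ and all $n\geq1$, the number of $g\in\Sigma(n)$ killed by some slope of length at least $L$ is $O(ne^{\omega n-cL})$.
\end{claim}

\begin{proof}
By Lemma~\ref{twopi}(1), the segment $[o,go]$ reaches depth $\log(L/7)$ in some horoball. Its entry and exit points are then at horospherical distance at least $2\sqrt{(L/7)^2-1}\geq L/7$. Since $P(K)$ acts cocompactly on its horosphere, these points are uniformly close to $uo$ and $upo$, for some $u\in G$ and some $p\in P(K)$ of Euclidean translation length at least $L/7-O(1)$.

Projection from $\Omega$ to a boundary horosphere does not increase length. So the Euclidean translation length of any $p\in P(K)$ is $O(|p|)$. It follows that our $p$ has $|p|\ge c'L$ for a constant $c'>0$, and that $\#(P(K)\cap B(j))=O(j^2)$.

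Write $g=upy$. Two applications of Lemma~\ref{floyd} give $|u|+|p|+|y|\le n+O(1)$. So each $p$ accounts for $O(ne^{\omega(n-|p|)})$ elements $g$. Summing over $p\in P(K)$ with $|p|\ge c'L$ proves the claim.
\end{proof}

(1) Let $\mathcal Z$ be the union in question, and put $L=(\log n)^2$. There are $O(L^2)$ slopes of length less than $L$. By Claim~\ref{long} and Lemma~\ref{decay},
\[
e^{-\omega n}\,\#(\mathcal Z\cap\Sigma(n))\le O(ne^{-cL})+O(L^2n^{-\varepsilon})+\sum_{r\in\mathcal E,\ \#Q_r=\infty}\alpha_r(n)\longrightarrow0.
\]
Summing over spheres and using Lemma~\ref{insert}(2), we get $\delta_X(\mathcal Z)=0$.

(2) If there is no finite slope, then $\mathcal P_K=G-\mathcal Z$. Otherwise let $N$ be the intersection of the subgroups $\nc r$ over the finite slopes. It has finite index by (F2). Each coset of $N$ has positive lower density, because finitely many of its translates cover $G$. The coset $N$ is disjoint from $\mathcal P_K$, while $\mu N-\mathcal Z\subset\mathcal P_K$ by Property P.

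(3) A hyperbolic knot has at most three finite slopes \cite{NZ}, so this set lies in $\mathcal Z$. \qed

\subsection{Proof of Theorem~\ref{net}}\label{sec:net}

Here $K$ is any nontrivial knot, and $G=G(K)$. For every $k$ there are distinct positive integers $n_1,\dots,n_k$ such that $n_i-n_j$ divides $n_i$ whenever $i\ne j$. Indeed, if $n_1,\dots,n_k$ have this property and product $M$, then $M,M+n_1,\dots,M+n_k$ have it too. Such sets are familiar from the work of Heath-Brown \cite{HB}.

Put $N_i=\nc{\mu\lambda^{n_i}}$. For $i\neq j$, in $G/N_iN_j$ we have $\lambda^{n_i-n_j}=1$, hence $\lambda^{n_i}=1$, hence $\mu=1$. So $N_iN_j=G$.

We now use a standard argument on products of perfect groups. The group $G/N_i=Q_{1/n_i}$ is perfect. If two normal subgroups of $G$ map onto it, then so does their commutator, and hence so does their intersection. Thus $\bigcap_{j\ne i}N_j$ maps onto $G/N_i$ for each $i$, and
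\[
G\to Q_{1/n_1}\times\dots\times Q_{1/n_k}
\]
is surjective. Given $t_1,\dots,t_k\in G$, choose $g$ with $p_{1/n_i}(g)=p_{1/n_i}(t_i)^{-1}$ for all $i$. Then no $gt_i$ is persistent. Taking $\{t_1,\dots,t_k\}$ to be a large ball shows that $\mathcal P_K$ is not a net. \qed

\section{Further questions}

\subsection{Torus knots and their cables}

For these knots Theorem~\ref{main} decides whether all subgroups have minimizers, but when the answer is negative we have not identified the exceptions. For a cable of a nontrivial torus knot, Theorem~\ref{criterion} reduces the problem to finitely many fillings.

\begin{question}
For which torus knots and cables of torus knots does every subgroup other than a peripheral lattice have a minimizer?
\end{question}

\subsection{Density for satellite knots}

The proof of Theorem~\ref{density} uses the hyperbolic structure on the whole knot complement.

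\begin{question}
If a satellite knot has no finite slope, do its persistent elements have density one for every finite generating set?
\end{question}

\begin{thebibliography}{99}

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{$3$--manifold groups}, EMS Series of Lectures in Mathematics, 2015.

\bibitem{BH} S. Bleiler and C. Hodgson, \emph{Spherical space forms and Dehn filling}, Topology \textbf{35} (1996).

\bibitem{BGZ} S. Boyer, C. McA. Gordon and X. Zhang, \emph{Reducible and finite Dehn fillings}, J. London Math. Soc. \textbf{79} (2009); arXiv:0710.3786.

\bibitem{BZ} S. Boyer and X. Zhang, \emph{Finite Dehn surgery on knots}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem{Da} F. Dahmani, \emph{Combination of convergence groups}, Geom. Topol. \textbf{7} (2003).

\bibitem{Fl} W. Floyd, \emph{Group completions and limit sets of Kleinian groups}, Invent. Math. \textbf{57} (1980).

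\bibitem{GTT} I. Gekhtman, S. Taylor and G. Tiozzo, \emph{Counting problems in graph products and relatively hyperbolic groups}, arXiv:1711.04177.

\bibitem{GL1} C. McA. Gordon and J. Luecke, \emph{Only integral Dehn surgeries can yield reducible manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{102} (1987).

\bibitem{GL2} C. McA. Gordon and J. Luecke, \emph{Reducible manifolds and Dehn surgery}, Topology \textbf{35} (1996).

\bibitem{GMM} S. Gou\"ezel, F. Math\'eus and F. Maucourant, \emph{Entropy and drift in word hyperbolic groups}, Invent. Math. \textbf{211} (2018).

\bibitem{GM} D. Groves and J. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. \textbf{168} (2008).

\bibitem{HB} D. R. Heath-Brown, \emph{The divisor function at consecutive integers}, Mathematika \textbf{31} (1984).

\bibitem{HLZ} J. Hom, T. Lidman and N. Zufelt, \emph{Reducible surgeries and Heegaard Floer homology}, Math. Res. Lett. \textbf{22} (2015); arXiv:1307.5317.

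\bibitem{IMT1} T. Ito, K. Motegi and M. Teragaito, \emph{Dehn filling and the knot group I: Realization Property}, arXiv:2303.15738.

\bibitem{IMT2} T. Ito, K. Motegi and M. Teragaito, \emph{Dehn filling and the knot group II: Ubiquity of persistent elements}, arXiv:2604.01697.

\bibitem{IMTp} T. Ito, K. Motegi and M. Teragaito, \emph{Every non-trivial knot group is fully residually perfect}, arXiv:2504.16345.

\bibitem{IMTs} T. Ito, K. Motegi and M. Teragaito, \emph{Group theoretic perspective on Dehn fillings: Property P conjecture and beyond}, arXiv:2601.03756.

\bibitem{JS} W. Jaco and P. Shalen, \emph{Seifert fibered spaces in $3$--manifolds}, Mem. Amer. Math. Soc. \textbf{21} (1979), no.~220.

\bibitem{KM} P. Kronheimer and T. Mrowka, \emph{Witten's conjecture and Property P}, Geom. Topol. \textbf{8} (2004).

\bibitem{LN} E. Li and Y. Ni, \emph{Half-integral finite surgeries on knots in $S^3$}, Ann. Fac. Sci. Toulouse Math. \textbf{24} (2015); arXiv:1310.1346.

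\bibitem{Mo} L. Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. \textbf{38} (1971).

\bibitem{NZ} Y. Ni and X. Zhang, \emph{Finite Dehn surgeries on knots in $S^3$}, Algebr. Geom. Topol. \textbf{18} (2018); arXiv:1607.05685.

\bibitem{Os1} D. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. \textbf{167} (2007).

\bibitem{Os2} D. Osin, \emph{Elementary subgroups of relatively hyperbolic groups and bounded generation}, Internat. J. Algebra Comput. \textbf{16} (2006).

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011).

\bibitem{Sc} P. Scott, \emph{The geometries of $3$--manifolds}, Bull. London Math. Soc. \textbf{15} (1983).

\bibitem{Ya} W. Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, Int. Math. Res. Not. (2019).

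\end{thebibliography}

\end{document}
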